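# Unique Determination of a Riemannian Manifold from Its Green Function on a Measurable Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the anisotropic Calderón problem with sources and receivers confined to a set $E$ that need not have interior points. We prove that a smooth compact Riemannian manifold with boundary, of dimension $n\ge3$, is determined by its Green function on $E\times E$ whenever $E$ has positive volume. It is enough that $E$ have Hausdorff dimension larger than $n-\sigma_n$, where $\sigma_n>0$ depends only on $n$. Dimension $n-1$ is not enough. A potential is recovered at the same time, up to the conformal gauge.

**Mathematics Subject Classification.** Primary 35R30. Secondary 35B60, 58J32, 28A78.

**Keywords.** Calderón problem, Green function, measurable sets, propagation of smallness.

## 1. Introduction

This paper asks how small the observation set can be in the geometric form of Calderón's problem [Ca].

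The problem is roughly the following. Let $(M,g)$ be an unknown compact Riemannian manifold with boundary, and let $G$ solve
$$-\Delta_gG(\cdot,y)=\delta_y\ \text{ in }M,\qquad G(\cdot,y)=0\ \text{ on }\partial M .$$
Point sources are placed on a set $E$ in the interior of $M$, and the resulting voltages are read on the same set. We want to recover $(M,g)$ from $G|_{E\times E}$. When $E$ is open, removing a small ball from $E$ reduces the question to the Calderón problem with local boundary data.

For scalar conductivities and full boundary data, uniqueness in dimension $n\geq 3$ is due to Sylvester and Uhlmann [SU]. Real-analytic manifolds were treated by Lassas and Uhlmann [LU] and by Lassas, Taylor and Uhlmann [LTU]. Uniqueness for smooth metrics from an open boundary patch was recently proved in [OA]. Cârstea, Feizmohammadi, Krupchyk and Uhlmann [CFKU] simplified that proof and recovered the manifold and the lower order terms as well. Both papers start from an open set on which the two metrics and the two Green functions agree, and they continue this agreement across a hypersurface. If $E$ is nowhere dense, there is no such starting set. The singularity of $G$ gives information on Taylor series along $E$, and these do not determine a smooth metric on any open set.

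We prove that openness is unnecessary (Theorem 2.2). Every set of positive volume determines the manifold, and so does every set of sufficiently large Hausdorff dimension. To our knowledge this is new even for scalar conductivities and for potentials in a Euclidean domain. In control theory the analogous passage from open to measurable sets was made, for instance, in [AEWZ].

We use the propagation of smallness of Logunov and Malinnikova [LM] in each of the two poles of the Green functions. Propagation in two poles is familiar from the stability theory of inclusions [AD], [DV]. Here it produces an operator $T$ that turns local solutions of the first equation into solutions of the second. The value $Tu(y)$ depends on $u$ in some ball around $y$, and we must show that the radius of this ball is zero. The main new tool is a Schwarz lemma for this radius (Proposition 3.8). Applied at many centres of $E$ at once, it makes the radius vanish faster than quadratically at most points of $E$. Beyond quadratic order, singular conformal metrics of negative curvature become available. They first raise the order to infinity and then give a strong unique continuation property.

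Several ingredients come from [OA]: the transfer operator in harmonic coordinates, the continuation of mixed Green kernels, and the comparison of raising and lowering operators on small spheres. We take the formulation by negatively curved conformal metrics from [CFKU]. Once agreement on an open set is reached, we conclude with the global theorem of [CFKU]. We do not treat $n=2$ or measurable subsets of $\partial M$, and we do not find the best value of $\sigma_n$.

*Section 2* contains the notation and the main theorem. In *Section 3* we state the auxiliary results and deduce the theorem from them. The auxiliary results are proved in *Section 4*.

## 2. The Main Result

### 2.1. Notations and Definitions

Throughout, $n\ge3$ and functions are real. We write $B(y,r)$ for a geodesic ball and $\dim$ for Hausdorff dimension. An *$s$-measure* is a nonzero compactly supported measure $\mathfrak m$ with $\mathfrak m(B(y,r))\le Cr^s$ for all $y,r$. We denote by $\Psi^k$ the scalar pseudodifferential operators of order $k$ on $S^{n-1}$. The operator $\Lambda_0\in\Psi^1$ multiplies spherical harmonics by their degree.

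**Green functions.** A triple $(M,g,V)$ is *admissible* if:

- $(M,g)$ is a smooth compact connected Riemannian $n$-manifold with nonempty smooth boundary;
- $V\in C^\infty(M)$, and $0$ is not a Dirichlet eigenvalue of $-\Delta_g+V$.

Its Green function $G$ is the kernel of the Dirichlet inverse with respect to Riemannian volume.

**The conformal gauge.** For smooth $c>0$ set
$$g^c=c^{\frac4{n-2}}g,\qquad V^c=c^{-\frac{n+2}{n-2}}(-\Delta_g+V)c .$$
The Green function of $(M,g^c,V^c)$ is $G(x,y)/(c(x)c(y))$.

### 2.2. Assumptions and Statement of the Main Result

**Assumptions on the media.** The triples $(M_j,g_j,V_j)$, $j=1,2$, are admissible, with Green functions $G_j$.

**Assumptions on the data.** We are given a set $E\subset\operatorname{int}M_1$ and an injective map $F:E\to\operatorname{int}M_2$ such that
$$G_1(x,y)=G_2(F(x),F(y)),\qquad x,y\in E,\ x\ne y. \tag{2.1}$$
No regularity is required of $E$ or $F$.

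**Remark 2.1.** A hypersurface is not a sufficient observation set. Let $M_\pm$ be the quotient of the flat cylinder $\mathbb R\times\{z\in\mathbb R^{n-1}:|z|\le1\}$ by $(t,z_1,z')\mapsto(t+1,\pm z_1,z')$, with $V=0$. Its Green function is the sum of that of the cylinder over the orbit of the pole. On $\{z_1=0\}$ the two orbits coincide, so (2.1) holds on this hypersurface. However, $M_+$ is orientable and $M_-$ is not.

**Theorem 2.2.** *There is $\sigma_n\in(0,1)$, depending only on $n$, with the following property. Suppose that (2.1) holds and $\dim E>n-\sigma_n$, as is the case if $E$ has positive volume. Then there are a diffeomorphism $\Phi:M_1\to M_2$ and a smooth $c>0$ such that*
$$\Phi^*g_2=g_1^c,\qquad \Phi^*V_2=V_1^c,\qquad \Phi=F\ \text{ and }\ c=1\ \text{ on }E .$$

Conversely, these relations imply (2.1).

**Corollary 2.3.** *Let $\dim E>n-\sigma_n$.*

1. *If (2.1) holds and $V_1,V_2$ are the same constant, for instance zero, then $F$ extends to an isometry of $M_1$ onto $M_2$.*
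2. *On a known manifold $(M,g)$, the restriction $G|_{E\times E}$ determines $V$.*
3. *In a smooth bounded domain of $\mathbb R^n$, the Dirichlet Green function of $-\operatorname{div}(\gamma\nabla)$ on $E\times E$ determines the smooth positive function $\gamma$.*

**Proof.** In case 1, $c-1$ solves a linear Schrödinger equation and vanishes on $E$. Hence $c=1$ by Theorem 3.1 below. In case 2, $\Phi$ is conformal and fixes $E$. The zeros of finite order of a smooth function lie in countably many hypersurfaces, so $\Phi$ has the 2-jet of the identity at some point. A conformal map is determined by its 2-jet, so $\Phi=\mathrm{id}$ and $c=1$. In case 3, apply case 1 to the metrics $\gamma^{2/(n-2)}dx^2$ and argue as in case 2. ∎

## 3. Proof of Theorem 2.2

We first recall three known results.

**Theorem 3.1** ([LM]). *Let $\operatorname{div}(A\nabla u)=0$ in $B_3\subset\mathbb R^n$, with $A$ symmetric, uniformly elliptic and Lipschitz. Let $S\subset B_1$ have $s$-dimensional Hausdorff content at least $a>0$, where $s>n-1$. Then*
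$$\sup_{B_1}|u|\le C\big(\sup_S|u|\big)^\gamma\big(\sup_{B_3}|u|\big)^{1-\gamma},$$
*where $C$ and $\gamma\in(0,1)$ depend only on $n,s,a$ and the bounds for $A$.*

The theorem applies locally to $-\Delta_g+V$ after division by a positive solution.

**Theorem 3.2** ([OA, Proposition 3.3], [CFKU, Proposition 2.2]). *Let $L_j$ equal $\Delta_{\gamma_j}$ up to smooth lower order terms, for smooth metrics $\gamma_1,\gamma_2$. Let $\rho(x,y)$ be smooth and vanish at a point where both partial gradients $\nabla_j\rho$ are nonzero. At that point, put $a_j=\nabla_j\rho/|\nabla_j\rho|^2$ and let $\mathcal Q$ be the Hessian quadratic form of $\rho$ for $\gamma_1\oplus\gamma_2$. Assume that*
$$\mathcal Q(a_1,-a_2)+\mathcal Q(v_1,v_2)>0\quad\text{whenever } v_j\perp a_j,\ |v_j|=|a_j| .$$
*Then every local solution of $L_{1,x}K=L_{2,y}K=0$ in $\{\rho>0\}$ extends as a solution across the point.*

**Theorem 3.3** (a case of [CFKU, Theorem 1.1]). *Let $(M_j,g_j)$ be smooth compact connected $n$-manifolds with boundary, let $V_j\in C^\infty(M_j)$, and let $\Gamma$ be a common nonempty open part of the boundaries. Consider the solutions of $(-\Delta_{g_j}+V_j)u=0$ with trace in $C_c^\infty(\Gamma)$. Suppose their sets of Cauchy data $(u,\partial_\nu u\,dS)|_\Gamma$ coincide for $j=1,2$. Then $\Phi^*g_2=g_1^c$ and $\Phi^*V_2=V_1^c$ for a diffeomorphism $\Phi$ and a smooth $c>0$ with $\Phi=\mathrm{id}$, $c=1$ and $\partial_\nu c=0$ on $\Gamma$.*

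Our starting point is the following reduction.

**Proposition 3.4.** *Assume (2.1), and let $n-1<s<\dim E$. After adding limit points to $E$, with (2.1) preserved, one can choose smooth $c_j>0$ on $M_j$ and local charts with the following properties. Write $\hat g_j,\hat G_j$ for the metrics and Green functions gauged by $c_j$, and put $g=\hat g_1$.*

1. *The first chart is a small convex $g$-ball $\Omega$, containing a concentric ball $B_0=B(p_0,\rho_*)\Subset\Omega$. The second chart is identified with an open set $U\subset B(p_0,\rho_*/10)$. The gauged potentials vanish in the charts, and $g$ is close to the Euclidean metric.*
2. *We have $L:=\Delta_g=g^{ik}\partial_i\partial_k$. A positive multiple of $\Delta_{\hat g_2}$ has the form $L'=L+h^{ik}\partial_i\partial_k$, with $h$ symmetric and $h^{nn}=0$.*
3. *Let $\mathcal H=\{u\in L^2(B_0):Lu=0\}$. There is a linear map $T:\mathcal H\to C^\infty(U)$ such that*
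$$L'Tu=0,\qquad T1=1,\qquad Tx_i=x_i,\qquad \sup_U|Tu|\le C\sup_{B(p_0,3\rho_*/5)}|u| .$$
4. *There is an $s$-measure $\mathfrak m$ with support $Z\subset E\cap U$. On $Z$ we have $F=\mathrm{id}$, $c_1=c_2$, and $Tu=u$ for all $u\in\mathcal H$.*

**Proof.** See Section 4.1.

From now on, distances refer to $g$, the point $y$ stays in a compact neighbourhood of $Z$ in $U$, and all radii are small. Let $g'$ be the metric with inverse $g^{ik}+h^{ik}$. Put $D=T-I$, $T_yu=Tu(y)$, $D_yu=Du(y)$, and
$$[D]_k(y)=\sup\{|\partial^\alpha Du(y)|:\ |\alpha|\le k,\ \|u\|_{\mathcal H}\le1\},$$
$$\|D_y\|_\rho=\sup\{|D_yu|:\ u\in\mathcal H,\ |u|\le1\text{ on }B(y,\rho)\}\in[0,\infty],$$
$$\mathcal N(p,R,\rho)=1+\Big(\int_{B(p,R)}\|D_y\|_\rho^2\,dy\Big)^{1/2}.$$
The quantity $\|D_y\|_\rho$ decreases in $\rho$ and is lower semicontinuous in $y$. It differs by at most $1$ from the analogous quantity $\|T_y\|_\rho$. The mean value inequality for $Tu$ gives
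$$\|D_y\|_{\rho+\rho'}\le C\rho'^{-n/2}\,\mathcal N(y,\rho',\rho). \tag{3.1}$$

**Lemma 3.5.** *For all $k,N,m,\alpha$ there is $C$ such that*
$$[D]_k(y)\le C\operatorname{dist}(y,Z)^N,\qquad |\partial^\alpha h(y)|\le C[D]_{|\alpha|+2}(y), \tag{3.2}$$
$$\|D_y\|_{\rho'}\le C(\rho/\rho')^m\|D_y\|_\rho+C\rho'^{-m}[D]_0(y)\qquad(2\rho\le\rho'). \tag{3.3}$$

**Proof.** See Section 4.2.

**Definition 3.6.** A compact set $Y\subset Z$ has *order $\nu$* if, for some $C\ge1$,
$$\|D_y\|_{C\rho^\nu}\le\rho^{-C}\quad\text{whenever }\operatorname{dist}(y,Y)<\rho\le1/C .$$
Given $\varepsilon_0>0$, we call $Y$ *dense at $(p,R)$* if every point of $B(p,R)$ is within $\varepsilon_0R$ of $Y$. A point $p\in Y$ is *regular* if, for all large $k$, the set $Y$ is dense at $(p,8^{-j})$ for all but at most $k/100$ of the integers $1\le j\le k$.

**Lemma 3.7.** *There is $\sigma=\sigma(n,\varepsilon_0)\in(0,1)$ such that, for every compact $Y\subset Z$, the non-regular points of $Y$ form a set of dimension at most $n-\sigma$.*

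**Proof.** This is a mean porosity estimate, in the spirit of [KR]. Call an 8-adic cube $Q$ of side $8^{-j}$ *bad* if it contains some $p\in Y$ such that $Y$ is not dense at $(p,8^{-j})$. A fixed multiple of a bad cube contains a set of volume comparable to $|Q|$ on which $\operatorname{dist}(\cdot,Y)$ is comparable to $8^{-j}$. These sets have bounded overlap. Hence
$$\sum_{Q\subset Q_0,\ Q\text{ bad}}|Q|\le C(n,\varepsilon_0)|Q_0|$$
for every 8-adic cube $Q_0$. By the John–Nirenberg lemma, the points lying in more than $l$ bad cubes have total volume at most $Ce^{-al}$, with $a=a(n,\varepsilon_0)>0$. So at most $C8^{nk}e^{-ak/100}$ cubes of side $8^{-k}$ lie in more than $k/100$ bad cubes. Every non-regular point belongs to such a cube for infinitely many $k$. The bound on the dimension follows. ∎

**Proposition 3.8** (Schwarz lemma). *The set $Z$ has order $1$. Moreover, there is $C_n\geq1$, depending only on $n$, such that the following holds when $\varepsilon_0\le1/C_n$. Given $\kappa\ge1$, there is $C$ such that*
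$$\mathcal N(p,R/8,C_n\varepsilon_0\delta)\le C\,\mathcal N(p,R,\delta)$$
*whenever $p\in Z$, $R\le1/C$, $R^{29/10}\le\delta\le\kappa R$, and $Z$ is dense at $(p,R)$.*

**Proof.** See Section 4.3.

We now fix $\varepsilon_0=8^{-6}/C_n$ and $\sigma_n=\sigma(n,\varepsilon_0)$.

For $q\in Z$, $\lambda\ge5/2$ and $0<\delta\le R^2/\lambda^2$, set $r=\operatorname{dist}(y,q)$ and
$$d(y)=\delta\,(r/R)^\lambda e^{\lambda(1-r/R)/10}. \tag{3.4}$$
For $r\le R$ this function increases with $r$, and
$$\delta(r/R)^\lambda\le d\le\delta(r/R)^{9\lambda/10}\le r^2/\lambda^2. \tag{3.5}$$

**Proposition 3.9.** *There are $N_0$ and $C$, independent of $q,\lambda,\delta,R$, with the following property. Let $R\le1/C$, and assume that:*

1. *$\|D_y\|_{r^2/\lambda^2}$ is locally bounded on $\{0<r\le R\}$;*
2. *$\|D_y\|_{d/4}=O(r^N)$ as $r\to0$, for every $N$;*
3. *$|\partial^\alpha h|\le d^{N_0}$ on $\{r\le R\}$ for $|\alpha|\le N_0$;*
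4. *$\|D_y\|_{\delta/16}$ is bounded on the shell $\mathcal A=\{(1-1/\lambda)R\le r\le R\}$.*

*Then*
$$\int_{r<(1-1/\lambda)R}\|D_y\|_{2d(y)}^2\,dy\le C\lambda\int_{\mathcal A}\|D_y\|_{\delta/16}^2\,dy+C .$$

**Proof.** See Section 4.4.

**Proposition 3.10.** *Given $p\in Z$ and integers $A,N\ge1$, there are $J$ and $C$ with the following property. Let $R\le1/C$ and $\eta\le R^J$. Suppose that for every $y\in B(p,R)\setminus\{p\}$ there is $\rho\in(0,\eta]$ with $\|D_y\|_\rho\le\rho^{-A}$. Then $[D]_N\le C\eta^N$ on $\overline{B(p,R)}$.*

**Proof.** See Section 4.2.

**Proof of Theorem 2.2.** Choose $s$ with $n-\sigma_n<s<\dim E$ and apply Proposition 3.4. The first two steps produce a point that has every order. The third shows that $D=0$ near this point, and the fourth is global.

**Step 1.** Let $Y$ have order $\nu\ge1$ with constant $C_Y$. Let $p\in Y$ be regular and $\beta\ge\max(\nu,2)$. Suppose that
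$$\mathcal N(p,R/8,8^{-\beta}\delta)\le C\,\mathcal N(p,R,\delta) \tag{3.6}$$
whenever $R$ is small, $Y$ is dense at $(p,R)$, and $R^\beta\le\delta\le C_YR^\nu$. We claim that $\{p\}$ has order $0.99\beta$.

Let $R_j=8^{-j}$, and start from $\delta_j=C_YR_j^\nu$ at a large index. Define
$$\delta_{j+1}=\begin{cases}\min(C_YR_{j+1}^\nu,\,8^{-\beta}\delta_j)&\text{if $Y$ is dense at }(p,R_j),\\ \min(C_YR_{j+1}^\nu,\,\delta_j)&\text{otherwise.}\end{cases}$$
Then $R_j^\beta\le\delta_j\le C_YR_j^\nu$. By (3.6) and the order of $Y$, induction gives $\mathcal N(p,R_j,\delta_j)\le R_j^{-C}$. Regularity gives $\delta_j\le CR_j^{0.99\beta}$. The claim follows from (3.1).

By Lemma 3.7, $\mathfrak m$-almost every point of $Y$ is regular. The points having a given order with a given constant form a closed set, and these sets increase with the constant. Consequently, if (3.6) holds at every regular point, then $Y$ has compact subsets of order $0.99\beta$ with measure arbitrarily close to $\mathfrak m(Y)$.

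**Step 2.** Proposition 3.8 gives (3.6) for $Y=Z$, $\nu=1$ and $\beta=29/10$. So there is a compact set $Y_1\subset Z$ of order $14/5$ with $\mathfrak m(Y_1)>\mathfrak m(Z)/2$.

Now let $Y$ have order $\nu\ge14/5$. We verify (3.6) with $\beta=3\nu$, assuming as we may that its right side is finite. For $q\in Y\cap B(p,R/4)$, apply Proposition 3.9 with $\lambda=9\nu/10$, and with $R/2$ and $32\delta$ in place of $R$ and $\delta$. For small $R$ its hypotheses hold:

- Condition 1 and the restriction on $\delta$ hold because $\nu>2$.
- Condition 2 follows from $\nu>\lambda$, (3.2) and (3.3).
- Condition 3 follows from (3.2), since $d\ge r^\beta$.
- Condition 4 follows from (3.1).

On $\overline{B(q,\varepsilon_0R)}$ we have $2d\le64\delta(2\varepsilon_0)^{0.81\nu}\le8^{-3\nu}\delta$. The final bound also holds on the ball of twice this radius, because $4\varepsilon_0\le 8^{-5}$. A bounded number of the larger balls cover $B(p,R/8)$. This proves (3.6).

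By Step 1, we obtain compact sets $Y_1\supset Y_2\supset\cdots$, each of measure greater than $\mathfrak m(Z)/2$, whose orders double at each stage. Choose $p\in\bigcap Y_j$ and let $r=\operatorname{dist}(y,p)$. By (3.2) and (3.3),
$$\|D_y\|_{r^\lambda}=O(r^N)\quad\text{as }r\to0,\text{ for all }\lambda,N. \tag{3.7}$$

**Step 3.** Let $J$ be given by Proposition 3.10 for $A=n$ and $N=5N_0+n+2$. Put $\lambda_0=2J+6$. For a small $R_0$, define new sequences
$$\lambda_k=2^k\lambda_0,\qquad \delta_k=4^{-k}R_0^{\lambda_0},\qquad (R_{k+1}/R_k)^{2\lambda_k}=\delta_k^{1/2}/16,$$
and let $\rho_k(y)=\delta_k(r/R_k)^{\lambda_k}$. Summing logarithms shows that $R_k$ decreases to $R_\infty=32^{-1/\lambda_0}R_0^{3/2}\ge R_0^2$. Therefore
$$\rho_k\le4^{-k}r^{J+3}\qquad(r\le R_k). \tag{3.8}$$
We prove by induction that
$$\|D_y\|_{\rho_k}\le1\qquad(0<r\le R_k). \tag{3.9}$$
All the smallness conditions on $R_0$ will be independent of $k$. The case $k=0$ follows from (3.7).

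Assume (3.9). Define $d$ by (3.4) with $q=p$, $\lambda=5\lambda_k$, $R=R_k$ and $\delta=16\delta_k$. Then $\rho_k^5\le d\le16\rho_k$, and $16\rho_k\le r^2/\lambda^2$ by (3.8). Conditions 1 and 4 of Proposition 3.9 follow from (3.9), and condition 2 follows from (3.7). Proposition 3.10 on $B(p,r)$, with $\eta=\rho_k(y)$, gives $[D]_N\le C\rho_k^N$. By (3.2) this implies condition 3.

Since $|\mathcal A|\le C/\lambda$, Proposition 3.9 and (3.1) yield
$$\|D_y\|_{4d}\le Cd^{-n/2}\le(4d)^{-n}\qquad(0<r\le(1-2/\lambda)R_k).$$
This range contains $0<r\le R_{k+1}$. A second use of Proposition 3.10 gives $[D]_0\le Cd^{n+2}$ there. Now (3.3) with $m=2n+2$ gives $\|D_y\|_{d^{1/2}}\le Cd\le1$. Finally,
$$d^{1/2}\le4\delta_k^{1/2}(r/R_k)^{2\lambda_k}=\rho_{k+1},$$
which completes the induction.

Letting $k\to\infty$ in $[D]_N\le C\rho_k^N$, we find $D=0$ on $O=B(p,R_\infty)$. By (3.2), $h=0$ on $O$.

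**Step 4.** On $O$ we now have $\hat g_2=ag$ for a positive function $a$. The coordinates are harmonic for both metrics and $n\ge3$, so $a$ is constant. We have $\hat G_1=\hat G_2$ on $Z\times Z$ off the diagonal, and $Z$ has no isolated points. Comparing singularities gives $a=1$. Thus $\hat G_1-\hat G_2$ is harmonic in each variable on $O\times O$. It vanishes there by Theorem 3.1, used once in each variable.

Let $b\Subset O$ be a small ball centred at $p$. Take a smooth solution of the first gauged equation in $M_1\setminus b$ that vanishes on $\partial M_1$. After a smooth extension into $b$, it equals $\hat G_1f$ with $f$ supported in $\bar b$. The function $\hat G_2f$ agrees with it on $O$. The same holds with the indices exchanged. So Theorem 3.3 applies to $M_j\setminus b$, with $\Gamma=\partial b$, and provides $\Phi$ and $\hat c$. By uniqueness in the Cauchy problem,
$$\hat G_1(x,y)=\hat c(x)\hat G_2(\Phi(x),y)\qquad(x\notin b,\ y\in b). \tag{3.10}$$

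For any Green function $G$ and interior points $x,x'$, an identity $G(x,\cdot)=aG(x',\cdot)$ on a set of dimension greater than $n-1$ extends to the complement of the poles, by Theorem 3.1. It therefore forces $x=x'$ and $a=1$.

Applied to (3.10), this shows that $\Phi=\mathrm{id}$ and $\hat c=1$ on $O\setminus b$. So both extend smoothly over $b$. Undoing the gauges $c_j$, we obtain the required relations between the coefficients, together with
$$G_1(x,y)=c(x)c(y)G_2(\Phi(x),\Phi(y)).$$
Moreover, $\Phi=F$ and $c=1$ on $Z\cap O$. For any $x\in E$, (2.1) now gives $G_2(F(x),\cdot)=c(x)G_2(\Phi(x),\cdot)$ on $F(Z\cap O)$, away from the poles. Hence $F(x)=\Phi(x)$ and $c(x)=1$. ∎

## 4. Proof of the Auxiliary Results

### 4.1. Proof of Proposition 3.4

Choose a subset of $E$ of small diameter and of dimension greater than $s$, such that it and its image stay away from the boundaries. On compact interior sets, $G_j$ is comparable to $\operatorname{dist}^{2-n}$ near the diagonal and is bounded elsewhere. By (2.1), $F$ is bi-Lipschitz on this subset. It extends to the closure consistently with (2.1).

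The closure contains a compact set on which $s$-dimensional Hausdorff measure is an $s$-measure $\mathfrak m$. Its support $E_0$ contains a point $p_0$ with
$$\limsup_{r\to0}r^{-s}\mathfrak m(B(p_0,r))>0 \tag{4.1}$$
(see [Fa, Chapters 4 and 5]).

Choose $c_1>0$ solving the first equation near $p_0$, and choose harmonic coordinates for $g=g_1^{c_1}$ with $g(p_0)=I$. Take $B_0$ as small as desired, and such that $E_0\setminus\overline{B_0}$ contains a compact set $A$ of positive measure. Until the last two paragraphs of this proof, solutions refer to the ungauged equations.

Suppose an $s$-measure $\mathfrak m'$ is supported in a connected open set $X$. On at least three quarters of its mass we have $|u|\le C\|u\|_{L^2(\mathfrak m')}$, and that set has Hausdorff content bounded below. Theorem 3.1 and a chain of balls then give, for solutions in $X$ and for $X'\Subset X$,
$$\sup_{X'}|u|\le C\|u\|_{L^2(\mathfrak m')}^\theta\|u\|_{L^2(X)}^{1-\theta},\qquad\theta>0. \tag{4.2}$$
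Near a point satisfying (4.1), the exponent $\theta$ can be taken arbitrarily close to $1$. Indeed, along a sequence of radii $r\to0$, the rescaled Theorem 3.1 gives
$$\sup_{B_r}|u|\le C_r\|u\|_{L^2(\mathfrak m')}^\gamma\big(\sup_{B_{3r}}|u|\big)^{1-\gamma}$$
with $\gamma$ independent of $r$. Iterating $k$ times gives $\theta=1-(1-\gamma)^k$ on a small ball.

We now use the method of common bases, as in [Ze] and [OA]. Let $X=\operatorname{int}M_1\setminus\overline{B(p_0,\rho_*/4)}$. Let $W$ be a ball about $F(p_0)$ with $E_0\cap F^{-1}(\overline W)\subset B(p_0,\rho_*/10)$. Let $\mathfrak m'$ be the restriction of $F_*\mathfrak m$ to the concentric ball of half the radius. For $x\in X$ and $y\in\operatorname{supp}\mathfrak m'$ set
$$k(x,y)=G_1(x,F^{-1}(y)).$$
This is a bounded solution in $x$. For $x\in A$ it equals $G_2(F(x),y)$, which is a uniformly bounded solution in $y\in W$.

The $L^2$ solutions of the second equation on $W$ have an orthonormal basis $e_j$ that is also orthogonal in $L^2(\mathfrak m')$. The norms $\tau_j=\|e_j\|_{L^2(\mathfrak m')}$ are positive by (4.2). They decay faster than any power of $j$, by interior regularity. The functions
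$$a_j(x)=\tau_j^{-2}\int k(x,y)e_j(y)\,d\mathfrak m'(y)$$
solve the first equation. They are $O(\tau_j^{-1})$ on $X$. On $A$ they are the Fourier coefficients of $G_2(F(x),\cdot)$, and so are $O(1)$.

By (4.2), $|a_j|\le C\tau_j^{\theta-1}$ on a neighbourhood $X'$ of $\Sigma=\partial B(p_0,\rho_*/2)$, for some $\theta>0$. On a small ball $W'$ about $F(p_0)$ we also have $|e_j|\le C\tau_j^{1-\theta/2}$. Thus $K_0=\sum a_j(x)e_j(y)$ converges uniformly on $X'\times W'$ and solves both equations.

If $\varphi\in L^2(\mathfrak m')$ is orthogonal to every $e_j$, the solution $\int k(\cdot,y)\varphi(y)\,d\mathfrak m'$ vanishes on $A$, hence on $X$. So $\sum a_j(x)e_j=k(x,\cdot)$ in $L^2(\mathfrak m')$. It follows that $K_0=k$ for $y\in F(E_0)\cap W'$. Define
$$T_0u(y)=\int_\Sigma\big(K_0(\cdot,y)\,\partial_\nu u-u\,\partial_\nu K_0(\cdot,y)\big)\,dS .$$
This solves the second equation in $W'$. By Green's formula, $T_0u=u\circ F^{-1}$ on $F(E_0)\cap W'$.

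Shrink $W'$ so that $c_2=T_0c_1$ is positive and extends to a positive function on $M_2$. Set $Tu=T_0(c_1u)/c_2$. The smooth map $\Xi=(Tx_1,\dots,Tx_n)$ sends $F(E_0)\cap W'$ onto a set of dimension $s>n-1$. The critical values of a $C^\infty$ map between $n$-manifolds have dimension at most $n-1$ [Fe, 3.4.3]. Hence $\Xi$ is a harmonic chart for $\hat g_2$ near some point of $F(E_0)\cap W'$.

Take this as the second chart and restrict $\mathfrak m$ to a smaller ball. Finally, set $L'=(g^{nn}/\hat g_2^{nn})\Delta_{\hat g_2}$. ∎

### 4.2. Proofs of Lemma 3.5 and Proposition 3.10

Let $I_m=\{\alpha:|\alpha|<m,\ \alpha_n\le1\}$, with $m\geq2$. The equation $Lu=0$ expresses each derivative of $u$ through derivatives of no higher order with $\alpha_n\le1$.

The map $u\mapsto(\partial^\alpha u(y))_{\alpha\in I_m}$ is onto from $\mathcal H$. For constant coefficients, polynomial solutions suffice. The general case follows by perturbation on a small ball and the Lax–Malgrange approximation theorem. We can therefore choose $u_{\alpha,y}\in\mathcal H$, depending smoothly on $y$, with
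$$\partial^\beta u_{\alpha,y}(y)=\delta_{\alpha\beta}\quad(\alpha,\beta\in I_m),\qquad u_{0,y}=1,\qquad u_{e_i,y}=x_i-y_i .$$
Put $\Pi_yu=\sum_{\alpha\in I_m}\partial^\alpha u(y)\,u_{\alpha,y}$. Then $u-\Pi_yu$ vanishes to order $m$ at $y$.

**Proof of Lemma 3.5.** The zeros of finite order of $Du$ lie in countably many hypersurfaces, so they form an $\mathfrak m$-null set. Hence $Du$ vanishes to infinite order on $Z=\operatorname{supp}\mathfrak m$. Taylor's formula gives the first bound in (3.2).

Since $h^{nn}=0$, we can write $L'Du=-\sum h_\beta\partial^\beta u$, summed over $\beta\in I_3$ with $|\beta|=2$. Thus $h_\beta(y)=-(L'Du_{\beta,y})(y)$. This gives the second bound.

Suppose $|u|\le1$ on $B(y,\rho')$. Then $|\partial^\alpha u(y)|\le C\rho'^{-|\alpha|}$. Hence $\|\Pi_yu\|_{\mathcal H}\le C\rho'^{-m}$, and $|\Pi_yu|\le C$ on $B(y,\rho')$. It follows that $|u-\Pi_yu|\le C(\rho/\rho')^m$ on $B(y,\rho)$. Applying $D_y$ to the two parts of $u$ gives (3.3). ∎

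**Proof of Proposition 3.10.** Take $m=A+N+1$ and $J=2m$. Let
$$P=\sum_{\alpha\in I_m}p_\alpha(y)\partial^\alpha,\qquad p_\alpha(y)=T_yu_{\alpha,y}.$$
For $\|u\|_{\mathcal H}\le1$, the hypothesis gives $(T-P)u(y)=D_y(u-\Pi_yu)=O(\eta^{N+1})$ on $B(p,R)$. All derivatives of $(T-P)u$ are bounded independently of $\eta$. Interpolation at the scale $\eta^{1/J}\le R$ shows that those of order at most $J$ are $O(\eta^N)$.

On $\mathcal H$, write $L'P=\sum_{\beta\in I_{m+2}}q_\beta\partial^\beta$. Since $L'T=0$, testing on a dual family for $I_{m+2}$ gives $q_\beta=O(\eta^N)$ in $C^{J-2}$.

Let $p_l(y,\xi)=\sum_{|\alpha|=l}p_\alpha\xi^\alpha$, and define $q_l$ similarly. Then $p_0=1$ and $p_1=p_m=0$. For $3\le l\le m$, modulo $g^{ik}\xi_i\xi_k$,
$$q_l\equiv L'p_l+2g'^{ik}\xi_i\partial_kp_{l-1}+h^{ik}\xi_i\xi_k\,p_{l-2}+\cdots. \tag{4.3}$$
The omitted terms are linear in $\partial p_j$ with $j\ge l$ and in $p_j$ with $j\ge l-1$. So (4.3) is a linear system for $p_2,\dots,p_{m-1}$ with fixed smooth coefficients.

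Give $\partial^\gamma p_j$ the weight $|\gamma|-j$. The displayed terms have weight $2-l$, and the omitted ones have smaller weight. Take all derivatives of order $m+l-2$ of the $l$-th equation. This gives a linear algebraic system for the derivatives of weight $m$.

This system is injective at $p$. Indeed $h(p)=0$. In orthonormal coordinates, an element of the kernel corresponds to polynomials $p_j$, homogeneous of degree $m+j$ in $y$, with
$$\Delta p_l+2\xi\cdot\partial_yp_{l-1}\equiv0\pmod{|\xi|^2}.$$
The equation for $l=m$ says that $p_{m-1}$ is a conformal Killing tensor. For $n\ge3$, conformal Killing tensors of rank $j$ on $\mathbb R^n$ are polynomials of degree at most $2j$ (see [Ea]). Since $m+j>2j$, we get $p_{m-1}=0$, and then $p_j=0$ by descending induction.

Injectivity persists near $p$. Therefore the vector $\mathbf p$ of all derivatives of $p_2,\dots,p_{m-1}$ of weight less than $m$ satisfies $|\nabla\mathbf p|\le C|\mathbf p|+C\eta^N$. For $|\alpha|\ge2$ we have $p_\alpha(y)=D_yu_{\alpha,y}$, so $\mathbf p(p)=0$ by (3.2). Gronwall's inequality gives $\mathbf p=O(\eta^N)$. The result follows from $D=(T-P)+(P-I)$. ∎

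### 4.3. Proof of Proposition 3.8

We record two facts that are used here and in Section 4.4.

First, consider the Dirichlet-to-Neumann map of the unit ball for an operator close to the Laplacian. It depends smoothly on the coefficients as an element of $\Psi^1$. Each seminorm is controlled by finitely many derivatives of the coefficients. This is a standard consequence of the parametrix construction.

Second, suppose that $|T_yu|\le C\sup_B|u|$ for a small closed ball $B$. By the Lax–Malgrange theorem, $T_y$ extends to solutions defined near $B$. We may then define
$$K(x,y)=T_y\hat G_1(\cdot,x),\qquad x\in\Omega\setminus B .$$
This solves $L_xK=0$, and it does not depend on $B$ when $x\notin\overline{B_0}$. Suppose $K(\cdot,y)$ extends as a solution to the complement of another small ball. Applying $T_y$ to Green's representation and deforming the surface, we obtain
$$T_yu=\int_S\big(K(\cdot,y)\,\partial_\nu u-u\,\partial_\nu K(\cdot,y)\big)\,dS \tag{4.4}$$
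for every sphere $S\subset B_0$ enclosing that ball.

**Frequency estimates.** Fix $q\in Z$. For a solution $u$ of $Lu=0$, let $u_\rho\in L^2(S^{n-1})$ be its trace on the $g$-sphere of radius $\rho$ about $q$, in normal coordinates. For a solution $w$ of $L'w=0$, define $w_r$ in the same way using $g'$-spheres. By (3.2), $g'-g$ and the drift $L'-\Delta_{g'}$ vanish to infinite order at $q$, uniformly in $q$.

Let a dot denote $r\partial_r$. Then $\dot u_r=\Lambda_1(r)u_r$ and $\dot w_r=\Lambda_2(r)w_r$, where $\Lambda_j-\Lambda_0$ and $\dot\Lambda_j$ are $O(r^2)$ in $\Psi^1$. The principal symbols are real. So $\Lambda_j=S_j+B_j$, with $S_j$ symmetric, $B_j$ antisymmetric, and
$$S_j\ge-\tfrac12,\qquad\|B_j\|\le Cr^2,\qquad\pm\dot S_j\le Cr^2(S_j+1). \tag{4.5}$$
Since $B_0$ is small, for $j=1$ this holds up to radius $4\rho_*/5$.

We use a frequency function in the manner of [GL]. Let $\dot v=(W+B)v$, with $W$ symmetric and $B$ antisymmetric. Put $e=v/\|v\|$ and $\Theta=\langle We,e\rangle$. Then $\Theta=r\partial_r\log\|v\|$, and
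$$\dot\Theta=\langle\dot We,e\rangle+2\|(W-\Theta)e\|^2+2\langle Be,(W-\Theta)e\rangle\ge\langle\dot We,e\rangle-\|B\|^2. \tag{4.6}$$

Let $w\neq0$ vanish to order at least $m$ at $q$, and take $W=S_2$. Then $(\Theta+1)e^{Cr^2}$ is nondecreasing, and its limit at $0$ is at least $m+1$. Hence
$$\|w_r\|\le(r/r_0)^me^{C(m+1)(r_0^2-r^2)}\|w_{r_0}\|\qquad(r\le r_0). \tag{4.7}$$

Next let $\ell\ne0$ be a functional on $\mathcal H$ that depends only on the $m$-jet at $q$. Write $\ell(u)=\langle\ell_\rho,u_\rho\rangle$. Then $\dot\ell_\rho=-\Lambda_1^*\ell_\rho$ and $\|\ell_\rho\|=O(\rho^{-m})$. With $W=-S_1$, the function $(1-\Theta)e^{-C\rho^2}$ is nonincreasing, and its limit at $0$ is at most $m+1$. Hence
$$\|\ell_\rho\|\le(\rho_0/\rho)^me^{C(m+1)(\rho_0^2-\rho^2)}\|\ell_{\rho_0}\|\qquad(\rho\le\rho_0). \tag{4.8}$$

**The transfer operator on spheres.** Let $X(r,\rho)$ be the map $u_\rho\mapsto(Tu)_r$, and let $|\cdot|_2$ be the Hilbert–Schmidt norm. Assume that $X$ is bounded for all pairs of radii near $(r_0,\rho_0)$. Then $X(r_0,\rho_0)$ has a smooth kernel.

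Let $\mathcal V_m\subset L^2(S^{n-1})$ consist of the traces $w_{r_0}$ of solutions vanishing to order at least $m$ at $q$. By (4.7), $\bigcap\mathcal V_m=0$. Decompose $(Tu)_{r_0}$ along the finite dimensional spaces $\mathcal V_m\ominus\mathcal V_{m+1}$. The $m$-th component depends only on the $m$-jet of $Tu$ at $q$, which is the $m$-jet of $u$. Thus (4.7) and (4.8) give
$$|X(r,\rho)|_2\le|X(r_0,\rho_0)|_2\sum_{m\ge0}\Big(\frac{r\rho_0}{r_0\rho}\Big)^me^{C(m+1)(r_0^2-r^2+\rho_0^2-\rho^2)} . \tag{4.9}$$

First take $\rho_0=3\rho_*/4$ and a fixed small $r_0$. For a large constant $\kappa_0$, (4.9) bounds $X(r,\kappa_0r)$ uniformly in small $r$ and in $q$. Interior estimates then show that $Z$ has order $1$.

Now let $r_0$ be small and $1\le\rho_0/r_0\le1+16\kappa$. Put
$$\rho(r)=\frac{\rho_0}{r_0}\,r\,e^{C_1(r_0^2-r^2)},\qquad X(r)=X(r,\rho(r)),$$
where $C_1$ is large depending on $\kappa$. By (4.9), $X(r)$ is a smooth family of smoothing operators for $0<r\le r_0$, and $|X(r)|_2$ stays bounded as $r\to0$. We claim that
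$$|X(r)|_2\le(r_0/r)^{A}|X(r_0)|_2, \tag{4.10}$$
with $A$ independent of $q,r_0,\rho_0$.

Let $a=\dot\rho/\rho=1-2C_1r^2$. Then $\dot X=\Lambda_2(r)X-aX\Lambda_1(\rho)$. Apply (4.6) in the space of Hilbert–Schmidt operators, with $WX=S_2X-aXS_1$. Note that $X\neq0$, since $T1=1$. Put $s_1=\langle eS_1,e\rangle$ and $s_2=\langle S_2e,e\rangle$, so that $\Theta=s_2-as_1$. By (4.5),
$$\dot\Theta\ge4C_1r^2s_1-Cr^2(s_1+s_2+3),$$
where $C$ does not depend on $C_1$ once $C_1r_0^2$ is small. Substitute $s_2=\Theta+as_1$ and take $C_1\ge C$. We get $\dot\Theta\ge-Cr^2(\Theta+A)$ for some $A>0$. If $\Theta+A$ were negative at some radius, it would be negative at every smaller radius. Then $|X(r)|_2$ would be unbounded as $r\to0$. So $\Theta\ge-A$, which proves (4.10).

**Use of several centres.** Let $\mathcal N=\mathcal N(p,R,\delta)<\infty$ and $q\in Z\cap B(p,R/4)$. On $B(p,R)$, the distances from $q$ in $g$ and in $g'$ differ by less than $R^4\le\delta$. For $r_0\in[R/4,R/2]$ put $\rho_0=r_0+4\delta$. By (3.1), $X$ is bounded near $(r_0,\rho_0)$. The Poisson kernel estimate gives
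$$\sup_{B(q,\rho_0-\delta)}|u|\le C(R/\delta)^{(n-1)/2}\|u_{\rho_0}\| .$$
Choosing $r_0$ by Fubini's theorem, we obtain $|X(r_0)|_2^2\le C(R/\delta)^{n-1}R^{-n}\mathcal N^2$.

Let $l=20n\varepsilon_0R$. We take $C_n$ large enough that $l\le R/16$. For $y$ on the $g'$-sphere of radius $r$, let $t_q(y)$ be the norm of $T_y$ as a functional of $u_{\rho(r)}$. By (4.10),
$$\int_{l/2\le r\le2l}t_q(y)^2\,dy\le C(R/\delta)^{n-1}\mathcal N^2. \tag{4.11}$$
Since $R^2=o(\delta/R)$, in this range of $r$ we have
$$\operatorname{dist}(y,q)\le\rho(r)\le\operatorname{dist}(y,q)+\eta,\qquad\eta=40\,l\delta/R .$$
If $\operatorname{dist}(x,q)\ge\operatorname{dist}(y,q)+2\eta$, then $K(x,y)$ is defined. The bound $|\nabla_x\hat G_1(z,x)|\le C\operatorname{dist}(z,x)^{1-n}$ then gives
$$|\nabla_xK(x,y)|\le C(l\eta)^{(1-n)/2}\,t_q(y). \tag{4.12}$$

Fix $y_0\in B(p,R/8)$ and an orthonormal basis $e_i$ at $y_0$. Choose $q_1,\dots,q_{2n}\in Z$ within $\varepsilon_0R$ of the points $\exp_{y_0}(\pm le_i)$. Let $y\in B(y_0,\varepsilon_0R)$. Every unit vector at $y$ has scalar product at least $1/(2n)$ with the gradient of some $\operatorname{dist}(\cdot,q_i)$. These functions are convex. So if $\operatorname{dist}(x,y)\ge4n\eta$, then $\operatorname{dist}(x,q_i)\ge\operatorname{dist}(y,q_i)+2\eta$ for some $i$.

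The definitions of $K(\cdot,y)$ obtained from different centres agree by unique continuation. Indeed, the union of two convex balls containing $y$ has connected complement.

Use (4.4) on $S=\partial B(y,5n\eta)$. Since $\int_S\partial_\nu u=0$, we may subtract a constant from $K$. Then (4.12) gives
$$\|T_y\|_{10n\eta}\le C\eta^{n-1}\sup_S|\nabla_xK|\le C(\delta/R)^{(n-1)/2}\sum_it_{q_i}(y).$$
The power of $\delta/R$ cancels exactly against the one in (4.11). Also $10n\eta\le C_n\varepsilon_0\delta$ for a dimensional constant $C_n$. Covering $B(p,R/8)$ by boundedly many balls $B(y_0,\varepsilon_0R)$ completes the proof. ∎

### 4.4. Proof of Proposition 3.9

We adapt the shrinking sphere argument of [OA] to the singular radius (3.4). Only finitely many derivatives of $h$ will be needed, and we take $N_0\ge n+3$ larger than their number.

**The conformal metric.** On $\{0<r<R\}$ set
$$\tilde g=d^{-2}g,\qquad\varepsilon=\frac{\lambda d}r,\qquad\mu=\frac{\lambda d^2}{rR}.$$
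By (3.5),
$$d\le\varepsilon\le R,\qquad d^2\le\mu\le1,\qquad\varepsilon^3\le R\mu. \tag{4.13}$$
On $B(y,r/(2\lambda))$, rescaled to unit size, the functions $(d/d(y))^{\pm1}$ have uniformly bounded derivatives of every order. Thus $\varepsilon(y)^2\tilde g$ has uniformly bounded geometry on a ball of fixed radius about $y$.

Write $\log d=\psi(r)$. Then $\psi''+\psi'/r=-\lambda/(10rR)$. Since $r\psi'\ge9\lambda/10\ge9/4$, we also have $\psi'(\psi'-2/r)\ge\lambda/(5r^2)$. This is where an order larger than $2$ is needed. Consider a two-plane on which the projection of $\nabla r$ has squared length $\alpha$. The formula for a conformal change gives
$$\sec_{\tilde g}=d^2\Big[\alpha\Big(\psi''+\frac{\psi'}r\Big)-(1-\alpha)\psi'\Big(\psi'-\frac2r\Big)+O(\lambda)\Big]\le-\frac\mu{20}. \tag{4.14}$$

**Continuation.** Denote $\tilde g$-balls by $\tilde B$. Let $t(y)$ be the infimum of those $t\le3r^2/(\lambda^2d)$ for which
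$$|T_{y'}u|\le C\sup_{\tilde B(y,t)}|u|$$
holds, with some $C$, for all $u$ and all $y'$ near $y$. Such $t$ exist by condition 1. The balls involved are smooth and convex, because $t\varepsilon\le3R$.

The function $t(y)$ is upper semicontinuous. It is at most $1/2$ near $q$, by condition 2. It is also at most $1/2$ inside $\mathcal A$, by condition 4 and because $d\ge\delta/4$ there. We claim that $t\le1/2$ everywhere.

Otherwise $t$ attains a maximum $t_0>1/2$ at some $y_0$. Then $K$ is defined on $\{\operatorname{dist}_{\tilde g}(x,y)>t_0\}$ for $y$ near $y_0$, and it solves $L_xK=L'_yK=0$. We check the hypothesis of Theorem 3.2 for $\rho=\operatorname{dist}_{\tilde g}-t_0$ and the metrics $\tilde g$ and $d^{-2}g'$.

Suppose first that $g'=g$. The vector $(a_1,-a_2)$ slides both points along the joining geodesic, so $\mathcal Q(a_1,-a_2)=0$. The term $\mathcal Q(v_1,v_2)$ is the index form of the normal Jacobi field with unit end values $v_1,v_2$. By (4.14) it is at least $\mu/C$. Passing from $g$ to $g'$ changes the sum by $O(d^{N_0})$, by condition 3. The sum stays positive by (4.13).

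So $K$ extends across $(x,y_0)$ for every $x\in\partial\tilde B(y_0,t_0)$. By compactness and unique continuation along the normals, these extensions fit together on a collar, for $y$ near $y_0$. Now (4.4) gives $t(y_0)<t_0$, a contradiction.

**The equation for the density.** Let $\omega=d^{(n-2)/2}$. Conformal covariance gives
$$\omega d^2L\,\omega^{-1}=\Delta_{\tilde g}+\tilde V,\qquad\omega d^2L'\omega^{-1}=\Delta_{\tilde g}+\tilde V+H .$$
Here $\tilde V=-\omega^{-1}\Delta_{\tilde g}\omega$. The operator $H$ has order two, and its coefficients are $O(d^{N_0})$ with respect to $\tilde g$, together with the derivatives we need.

For $u\in\mathcal H$ put $v(y,\theta)=(\omega u)(\exp_y\theta)$, where $(y,\theta)$ lies in the unit sphere bundle of $\tilde g$. Since $t\le1/2$, we may apply $D_y$ to the Poisson representation in $\tilde B(y,1)$. This gives a smooth function $f$ such that
$$\omega(y)D_yu=\int f(y,\theta)v(y,\theta)\,d\theta .$$
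Such densities are unique, because a single layer potential that vanishes outside the ball has zero density. We have
$$\|D_y\|_{2d}\le C\|f(y,\cdot)\|_{L^2},\qquad\Big|\int f\,d\theta\Big|\le C\varepsilon\|f(y,\cdot)\|_{L^2}. \tag{4.15}$$
The second bound holds because $D1=0$ and $\omega(\exp_y\theta)/\omega(y)=1+O(\varepsilon)$.

Let $\nabla_i$ be the horizontal covariant derivatives in an orthonormal frame. Then $\nabla_iv$ is the derivative of $\omega u$ along the end value of the Jacobi field with initial data $(e_i,0)$. Splitting this vector into normal and tangential parts gives $\nabla_iv=A_i(y)v$ with $A_i(y)\in\Psi^1$.

In the Euclidean case $A_i$ is the operator $\mathcal D_i$ that takes the trace of a harmonic function to the trace of its $i$-th derivative. In particular $\sum\mathcal D_i^2=0$.

In normal coordinates on $\tilde B(y,1)$, the metric, the potential $\tilde V$ and these Jacobi fields differ from the Euclidean ones by $O(\varepsilon^2)$ in every $C^k$ norm. Their horizontal derivatives of positive order are $O(\varepsilon^3)$. Both statements follow by scaling from the bounded geometry of $\varepsilon(y)^2\tilde g$. The same bounds therefore hold for $A_i-\mathcal D_i$ in $\Psi^1$.

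Differentiating a functional in $y$ replaces its density $f$ by $(\nabla_i+A_i^*)f$. So the equation
$$(\Delta_{\tilde g}+\tilde V+H)(\omega Du)=-H(\omega u)$$
becomes $\mathcal Lf=f_1$, where $\|f_1(y,\cdot)\|_{L^2}\le Cd^{N_0}$ and
$$\mathcal L=\mathcal S+2\mathcal B+\mathcal R,\qquad\mathcal S=\nabla_i(\delta^{ij}+\tilde h^{ij})\nabla_j,\qquad\mathcal B=\mathcal D_i^*\nabla_i,\qquad\mathcal R=R^i\nabla_i+R^0 .$$
Here $\tilde h(y)$ is the principal part of $H$, so $\mathcal S$ is symmetric. We have $R^i\in\varepsilon^2\Psi^1$ and, because $\sum\mathcal D_i^2=0$, also $R^0\in\varepsilon^2\Psi^2$. Their horizontal derivatives lie in $\varepsilon^3\Psi^1$ and $\varepsilon^3\Psi^2$ respectively.

**A coercive estimate.** In this paragraph, norms are $L^2$ norms on the sphere bundle of $\tilde g$, and $\varphi$ is smooth with compact support. Put $\Lambda=1+\Lambda_0$. Let $X_\pm$ be the parts of the geodesic vector field that raise and lower the degree in $\theta$.

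Suppose $\varphi$ has degree $k$ in $\theta$, and let $l=2k+n$. On harmonics of degree $k$, the operator $\mathcal D_i$ is $l-2$ times multiplication by $\theta_i$, followed by projection to degree $k-1$. Hence $\mathcal B\varphi=lX_+\varphi$ and $\mathcal B^*\varphi=-(l-2)X_-\varphi$. The Pestov identity in a single degree [PSU, Section 3] reads
$$(l-1)\|X_+\varphi\|^2=(l-3)\|X_-\varphi\|^2+\|\nabla^h\varphi\|^2-\langle\mathrm R\nabla^v\varphi,\nabla^v\varphi\rangle .$$
Here $\nabla^h$ is the horizontal gradient orthogonal to $\theta$, $\nabla^v$ is the vertical gradient, and $\mathrm R$ is the Jacobi operator. It follows that
$$\|\mathcal B\varphi\|^2-\|\mathcal B^*\varphi\|^2=l\|X_+\varphi\|^2+(l-4)\|X_-\varphi\|^2+l\|\nabla^h\varphi\|^2-l\langle\mathrm R\nabla^v\varphi,\nabla^v\varphi\rangle .$$
If $k\geq1$ then $l-4\ge l/5$, and if $k=0$ then $X_-\varphi=0$. By (4.14), the last term is at least $\frac1{20}lk(k+n-2)\|\mu^{1/2}\varphi\|^2$.

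Now sum over the degrees. If $\varphi$ satisfies the second bound in (4.15), its component of degree zero is controlled by the others. For such $\varphi$,
$$\|\mathcal B\varphi\|^2-\|\mathcal B^*\varphi\|^2\ge C^{-1}\mathcal E,\qquad\mathcal E:=\|\Lambda^{1/2}\nabla\varphi\|^2+\|\mu^{1/2}\Lambda^{3/2}\varphi\|^2. \tag{4.16}$$

Next,
$$[\mathcal L^*,\mathcal L]-4[\mathcal B^*,\mathcal B]=[\mathcal S,2\mathcal B-2\mathcal B^*+\mathcal R-\mathcal R^*]+2[\mathcal B^*,\mathcal R]+2[\mathcal R^*,\mathcal B]+[\mathcal R^*,\mathcal R].$$
The right side is a finite sum of operators of the three forms
$$\nabla_iP_1\nabla_j,\qquad P_2\nabla_i,\qquad P_3,\qquad\text{with }P_k\in\varepsilon^k\Psi^k. \tag{4.17}$$
This follows by expanding the commutators and using four facts:

- The $\mathcal D_i$ are parallel.
- The coefficients $\tilde h^{ij}$ commute with operators on the fibre, and they are $O(\varepsilon^3)$ together with their derivatives.
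- The commutator $[\nabla_i,\nabla_j]$ is a vertical operator of order one with curvature coefficients. It lies in $\varepsilon^2\Psi^1$, with horizontal derivatives in $\varepsilon^3\Psi^1$.
- $[\Psi^j,\Psi^k]\subset\Psi^{j+k-1}$.

For example,
$$[\mathcal B^*,R^0]=-[\mathcal D_i,R^0]\nabla_i-\mathcal D_i(\nabla_iR^0),$$
$$[\mathcal B^*,R^j\nabla_j]=-[\mathcal D_i,R^j]\nabla_i\nabla_j-\mathcal D_i(\nabla_iR^j)\nabla_j-R^j\mathcal D_i[\nabla_i,\nabla_j].$$
In the commutator with $\mathcal S$, the terms with three horizontal derivatives cancel by the second fact.

The quadratic form of each operator in (4.17) is bounded by
$$C\|\varepsilon^{1/2}\Lambda^{1/2}\nabla\varphi\|^2+C\|\varepsilon^{3/2}\Lambda^{3/2}\varphi\|^2 .$$
By (4.13), this is at most $CR\,\mathcal E$. For small $R$, (4.16) therefore gives
$$\|\mu^{1/2}\varphi\|^2\le C\big(\|\mathcal L\varphi\|^2-\|\mathcal L^*\varphi\|^2\big)\le C\|\mathcal L\varphi\|^2. \tag{4.18}$$

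**Conclusion.** Apply (4.18) to $\varphi=\chi(y)f$. The cutoff $\chi$ rises from $0$ to $1$ on $\{r_1\le r\le2r_1\}$ and falls to $0$ in the middle half of $\mathcal A$. Its first two derivatives with respect to $\tilde g$ are $O(\varepsilon)$. Thus, on each fibre,
$$\|[\mathcal L,\chi]f\|\le C\varepsilon\big(\|\nabla f\|+\|\Lambda f\|\big).$$

We bound the bracket using interior estimates for $L'Du=-h^{ik}\partial_i\partial_ku$ and the smoothness of the Poisson kernel on $\tilde B(y,3/4)$. Near $q$, condition 2 shows that it is $O(r^N+d^{N_0})$ for every $N$. The volume element of $\tilde g$ is comparable to $d^{-n}dy$, so the inner contribution tends to $0$ as $r_1\to0$. In the middle half of $\mathcal A$, the square of the bracket is at most
$$C\delta^{-n}\int_{B(y,\delta/16)}\|D_{y'}\|_{\delta/16}^2\,dy'+Cd^{2N_0},$$
and $B(y,\delta/16)\subset\mathcal A$. Consequently
$$\int_{r<(1-1/\lambda)R}\mu\,d^{-n}\|f(y,\cdot)\|_{L^2}^2\,dy\le C\frac{\lambda^2\delta^{2-n}}{R^2}\int_{\mathcal A}\|D_y\|_{\delta/16}^2\,dy+C .$$
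Since $d\le\delta$, we have $\mu d^{-n}\ge\lambda\delta^{2-n}/R^2\ge1$. Dividing by $\lambda\delta^{2-n}/R^2$ and using (4.15) proves the proposition. ∎
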